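\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ra}{\rightarrow}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Fibrations on six-line surfaces]{Jacobian elliptic fibrations on all $K3$ double planes ramified along six lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study Jacobian elliptic fibrations on $K3$ double covers of $\Ps^2$ ramified along six lines. For Picard number 16 we show that exactly 63 configurations of singular fibers occur, which completes Kloosterman's classification. For each larger Picard number we determine which root lattices of reducible fibers and which Mordell-Weil groups occur.
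\end{abstract}
\maketitle

\section{Introduction}
We work over $\C$. A \emph{six-line surface} is the minimal resolution of a double cover of $\Ps^2$ ramified along six distinct lines, no four of which are concurrent. The last condition just says that the resolution is a $K3$ surface. We call the surface \emph{nodal} if the lines can be chosen with no three concurrent. A six-line surface has Picard number $\rho\geq 16$.

Kloosterman \cite{Kl} divided the Jacobian elliptic fibrations on six-line surfaces with $\rho=16$ into sixteen classes. His theorems leave open how many fibers of type $II$ and $III$ can occur in a class, and they do not cover $\rho>16$. In this article we settle the first question and then remove the assumption on $\rho$.

\begin{Thm}\label{thminfinite}
The configurations of singular fibers of Jacobian elliptic fibrations of positive Mordell-Weil rank on six-line surfaces with $\rho=16$ are exactly the following fifteen.
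\[\begin{array}{cllc}
\mbox{Class}&\mbox{Configuration}&&MW\mbox{-rank}\\
1.1& I_{10}\;I_2\;aII\;(12-2a)I_1& a=0,2,4,6&4\\
1.2& I_8\;I_4\;aII\;(12-2a)I_1& a=0,2,4,6&4\\
1.3& 2I_6\;aII\;(12-2a)I_1& a=0,2,4,6&4\\
1.4& IV^*\;I_4\;aII\;(12-2a)I_1& a=0,2,4&5
\end{array}\]
If the six lines are very general then $a=0$ for every such fibration.
\end{Thm}

The last assertion was conjectured in \cite{Kl}. As in that paper, $ii,iii,i_1,i_0^*,\dots$ denote the numbers of fibers of type $II,III,I_1,I_0^*,\dots$.

\begin{Thm}\label{thmfinite}
Exactly 48 configurations of singular fibers occur for Jacobian elliptic fibrations with finite Mordell-Weil group on six-line surfaces with $\rho=16$. They are given in Table~\ref{tabpos}. In each class a pair $(ii,iii)$ occurs if and only if it is componentwise at most one of the listed pairs.
\end{Thm}

\begin{table}[ht]
\[\begin{array}{c|l|c|cc|l|c}
\mbox{Class}&\mbox{Other fibers}&MW(\pi)&iii+i_2&iii+2ii+i_1&\mbox{Maximal }(ii,iii)&\#\\ \hline
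2.1&II^*&1&6&2&(1,0),(0,2)&4\\
2.2&III^*&\Z/2\Z&7&1&(0,1)&2\\
2.3&III^*\,I_0^*&1&3&3&(1,1),(0,2)&5\\
2.4&I_6^*&1&4&4&(2,0),(1,2),(0,4)&9\\
2.5&I_4^*&\Z/2\Z&6&2&(0,2)&3\\
2.6&I_4^*\,I_0^*&1&2&4&(2,0),(1,2)&7\\
2.7&I_2^*&(\Z/2\Z)^2&8&0&(0,0)&1\\
2.8&I_2^*\,I_0^*&\Z/2\Z&4&2&(0,2)&3\\
2.9&2I_2^*&1&2&4&(2,0),(1,2)&7\\
2.10&I_2^*\;2I_0^*&1&0&4&(2,0)&3\\
2.11&2I_0^*&(\Z/2\Z)^2&6&0&(0,0)&1\\
2.12&3I_0^*&\Z/2\Z&2&2&(0,2)&3
\end{array}\]
\caption{The configurations with finite Mordell-Weil group}\label{tabpos}
\end{table}

(We have corrected the Euler numbers given for 2.8 and 2.10 in the arXiv version of \cite{Kl}.)

For $\rho>16$ infinitely many N\'eron-Severi lattices occur. We describe a fibration by its \emph{type} $L$, the primitive closure of the root lattice $\Phi$ spanned by the fiber components that miss the zero section. The type and $\rho$ determine both $\Phi$ and the Mordell-Weil group, which is $\Z^{\rho-2-\rank L}\oplus L/\Phi$. Write $(D_L,b_L)$ for the discriminant bilinear form of $L$.

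\begin{Thm}\label{thmall}
Let $L$ be the type of some Jacobian elliptic $K3$ surface, let $r=\rank L$ and $l=\dim_{\F_2}D_L[2]$, and let $17\leq\rho\leq20$. Then $L$ occurs on a six-line surface with Picard number $\rho$ if and only if
\begin{enumerate}
\item[(i)] $r-l\leq 2\rho-24$, and
\item[(ii)] there is an integral lattice $K$, even or odd, of signature $(\rho-2-r,\rho-16)$ with discriminant form $(D_L/D_L[2],2b_L)$.
\end{enumerate}
In that case the surface can be taken nodal if $r<\rho-2$. If $r=\rho-2$, it can be taken nodal if and only if $K$ can be chosen without vectors of square $-1$.
\end{Thm}

Condition (ii) is a finite local check \cite[\S1.16]{Nik1}, and it is automatic if $2D_L=0$. For example, $L=0$ occurs with $\rho=17$. So the maximal Mordell-Weil rank jumps from 5 to 15 when $\rho$ goes from 16 to 17. Shimada \cite{Shi} listed the pairs $(\Phi,L/\Phi)$ for all Jacobian elliptic $K3$ surfaces, and almost his entire list appears on six-line surfaces.

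\begin{Cor}\label{corall}
A pair $(\Phi,G)$ in Shimada's list fails to occur on a six-line surface if and only if $\rank\Phi=18$ and $\det(\Phi)/|G|^2$ is odd. Every pair with $\rank\Phi\leq17$ occurs on a nodal six-line surface.
\end{Cor}

\begin{Rem}
The type does not distinguish $II$, $III$, $IV$ from $2I_1$, $I_2\,I_1$, $I_3\,I_1$. For $\rho>16$ we realize the exact configuration only when there are few fibers of type $II$, $III$, $IV$ (Proposition~\ref{few}). We do not decide the remaining cases.
\end{Rem}

Several papers have refined \cite{Kl} for $\rho=16$. Utsumi \cite{Uts} gave a Weierstrass equation in each class, Comparin and Garbagnati \cite{CG} extended the method to related involutions, and Festi and Veniani \cite{FV} counted the fibrations up to automorphisms. For $\rho>16$ classifications are known for particular N\'eron-Severi lattices, such as those of Kummer surfaces \cite{Kum,Ogu}; see also \cite{LPS} for several families with $\rho=17$.

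The article is organized as follows. Section~\ref{sdef} fixes notation. In Section~\ref{sT} we recognize six-line surfaces by their transcendental lattice. The main difficulty for $\rho=16$ is that imposing fibers of type $II$ or $III$ might raise the Picard number. We deal with this for families in Section~\ref{sdeform}, and for the one rigid case in Section~\ref{srigid}. Theorems~\ref{thminfinite} and~\ref{thmfinite} are proved in Section~\ref{sI}. Section~\ref{slat} contains two lemmas on lattices, which we use in Section~\ref{sII} to prove Theorem~\ref{thmall}.

\section{Definitions and Notation}\label{sdef}
We refer to \cite{Huy} and \cite{SS} for standard facts on $K3$ surfaces and elliptic surfaces.

Lattices are integral and non-degenerate, but may be odd. A \emph{root} is a vector of square $-2$. We write $M(2)$ for $M$ with its form doubled, $D_M=M^*/M$, and $b_M$ for the $\Q/\Z$-valued form on $D_M$. Two lattices $F$ and $K$ are orthogonal complements of each other in some unimodular lattice if and only if $b_K\cong-b_F$.

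Let $\Lambda$ be the unique unimodular lattice of signature $(2,4)$. A lattice $T$ of signature $(2,4)$ with $D_T\cong(\Z/2\Z)^6$ satisfies $T^*=\frac12T$, hence $T\cong\Lambda(2)$.

Let $\pi:X\ra\Ps^1$ be a Jacobian elliptic $K3$ surface of type $L$, and $r=\rank L$. Let $U$ be spanned by a fiber and the zero section. Then $\Phi$ is generated by the roots of $NS(X)$ orthogonal to $U$. Put
\[T_\pi=(U\oplus L)^\perp\subset H^2(X,\Z).\]
This lattice has signature $(2,18-r)$ and discriminant form $-b_L$, and it contains the transcendental lattice $T(X)$. For a minimal Weierstrass equation $y^2=x^3+Ax+B$ we put $\Delta=4A^3+27B^2$ and $J=4A^3/\Delta$.

\begin{Def}
A \emph{small additive fiber} is a fiber of type $II$, $III$ or $IV$. We denote their number by $c$. To \emph{split} such a fiber is to replace it by $2I_1$, $I_2\,I_1$ or $I_3\,I_1$, respectively.
\end{Def}

We use the following two results.

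\begin{Thm}[{Kloosterman \cite[Theorems 1.1 and 1.2]{Kl}}]\label{Kl}
Let $\pi$ be a Jacobian elliptic fibration on a nodal six-line surface with $\rho=16$. If $MW(\pi)$ is infinite, then the fibers are as in one of the classes 1.1--1.4 for some $0\leq a\leq6$. Otherwise $\pi$ is described by the first five columns of a row of Table~\ref{tabpos}. Each of the sixteen classes occurs.
\end{Thm}

\begin{Thm}[{Nikulin \cite[Theorem 4.2.2]{Nik2}}]\label{Nik}
Suppose that the fixed locus of a non-symplectic involution of a $K3$ surface consists of six rational curves. Then the invariant lattice has rank 16 and discriminant group $(\Z/2\Z)^6$. In particular, its orthogonal complement is $\Lambda(2)$.
\end{Thm}

\section{Transcendental lattices of six-line surfaces}\label{sT}
The next result is essentially the description of the image of the period map by Matsumoto, Sasaki and Yoshida \cite{MSY}. We prove it in the form that we need.

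\begin{Prop}\label{crit}
A projective $K3$ surface $X$ is a six-line surface if and only if $T(X)\cong M(2)$ for a primitive sublattice $M\subset\Lambda$. It is nodal if and only if $M$ can be chosen such that $M^\perp$ has no vector of square $-1$.
\end{Prop}

\begin{proof}
On a nodal six-line surface let $N$ be the invariant lattice of the covering involution, so that $N^\perp\cong\Lambda(2)$. Then $N$ contains the pull-back $H$ of a line, the six ramification curves $\ell_i$ and the fifteen exceptional curves $\ell_{i,j}$. We have
\begin{equation}\label{H}
H=2\ell_i+\sum_{j\neq i}\ell_{i,j}.
\end{equation}
The classes $H$ and $\ell_{i,j}$ span $N\otimes\Q$, and the only roots of $N$ orthogonal to $H$ are the $\pm\ell_{i,j}$. Since $N$ contains an ample class, $N^\perp\cap NS$ contains no root. A six-line surface with triple points is a limit of nodal ones by simultaneous resolution, so its N\'eron-Severi lattice also contains $N$ primitively. This proves both ``only if'' statements.

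Conversely, suppose $T(X)\cong M(2)\subset N^\perp$. The primitive embedding of $T(X)$ in the $K3$ lattice is unique \cite[Theorem 1.14.4]{Nik1}. So we may regard $N$ as a primitive sublattice of $NS(X)$, with complement $M^\perp(2)$. After applying reflections and $\pm1$ we may assume that $H$ is nef.

By \cite{SD}, either $|H|$ presents $X$ as the minimal resolution of a double plane ramified along a sextic with simple singularities, or $H=2E+\Gamma$ with $E^2=0$, $E\cdot\Gamma=1$, $\Gamma^2=-2$. In the second case $H^\perp=\Z\Gamma\oplus\langle E,\Gamma\rangle^\perp$, so $E\cdot\ell_{i,j}=0$ for all pairs $\{i,j\}$ but at most one. For $i$ outside that pair, (\ref{H}) gives $1=2E\cdot\ell_i$. Hence we are in the first case.

Let $R$ be the root lattice spanned by the contracted curves. The class $\ell_i$ is effective and $H\cdot\ell_i=1$. So $\ell_i\equiv C_i \bmod R$ for a curve $C_i$ mapping isomorphically onto a line. Suppose that this line is not in the branch locus. Then a second curve $C_i'$ lies over it, and $C_i+C_i'\equiv H\equiv2C_i\bmod R$. Therefore $C_i+R_1\sim C_i'+R_2$ for effective contracted divisors $R_1,R_2$. These two divisors span a pencil of degree one, so $X$ is covered by rational curves, which is impossible.

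A subspace spanned by roots of $R$ meets $R$ in a lattice generated by roots \cite[VI, \S1.7, Proposition 24]{Bou}. Hence $R\cap N=\bigoplus\Z\ell_{i,j}$. By (\ref{H}) this lattice does not contain $\ell_i-\ell_j$ for $i\neq j$. So the $C_i$ are distinct, and the sextic consists of six lines.

If there are $k>0$ triple points then $R=D_4^k\oplus A_1^{15-3k}$. No $D_4$ contains four of the $\ell_{i,j}$, since it would then lie in $N$. So each $D_4$ contains exactly three of them. Three orthogonal roots of $D_4$ are orthogonal to a fourth, and that root lies in $M^\perp(2)$.
\end{proof}

In particular, every six-line surface with $\rho=16$ is nodal.

\section{Deformations of singular fibers}\label{sdeform}
Let $\pi:X\ra\Ps^1$ be a Jacobian elliptic $K3$ surface of type $L$. Let $\B$ be a small neighborhood of the period of $X$ in the period domain of $T_\pi$, the space of oriented positive planes in $T_\pi\otimes\R$. Then $\dim\B=18-r$. The fibration, its zero section and the fiber components deform over $\B$.

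\begin{Lem}\label{local}
All fibrations over $\B$ have type $L$. Each small additive fiber of $\pi$ either persists or splits, and its persistence is described by one holomorphic equation on $\B$. The other singular fibers keep their Kodaira type.
\end{Lem}

\begin{proof}
No root of $U^\perp$ outside $L$ is orthogonal to the period of $X$. The hyperplanes orthogonal to roots are locally finite, so the same holds on all of $\B$. Thus the type is constant.

Under a small deformation a fiber keeps its root lattice and its Euler number cannot increase. This leaves only the stated possibilities. The zeros $t_i$ of $\Delta$ near a small additive fiber have the form $\alpha,\dots,\alpha,\beta$, and the fiber persists if and only if $\sum_{i<j}(t_i-t_j)^2=0$.
\end{proof}

\begin{Def}
A configuration is \emph{admissible} if it is one of the 48 in Table~\ref{tabpos}, or if it consists of $ii$ fibers of type $II$ and $6-2ii$ fibers of type $I_1$ together with
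\begin{equation}\label{aux}
I_5^*\,I_1^*,\quad I_4^*\,I_2^*,\quad 2I_3^*\quad(ii\leq3),\qquad\mbox{or}\qquad II^*\,I_2^*\quad(ii\leq2).
\end{equation}
\end{Def}

Admissible configurations have $r=14$, and they stay admissible when a fiber is split. For the rest of this section $\pi$ has an admissible configuration, and $S\subset\B$ is the locus where this configuration persists. The following count is of the same kind as the one in \cite[Section 4]{NL}.

\begin{Lem}\label{count}
The locus $S$ has pure dimension $4-c$. If $i_0^*=0$, then the following holds at a general point of $S$. The zeros of $J$ and $J-1$ have multiplicity at most $3$ and $2$, respectively. Outside $J^{-1}\{0,1,\infty\}$ the function $J$ has exactly $4-c$ critical points. They are simple, and their values are local coordinates on $S$.
\end{Lem}

\begin{proof}
By Lemma~\ref{local} every component of $S$ has dimension at least $4-c$. The only admissible configuration with constant $J$ is $3I_0^*\,2III$. It has five singular fibers, hence two moduli.

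Otherwise let $J$ have degree $d$ and $p$ distinct poles, and let $i^*$ be the number of fibers of type $I_\nu^*$, $\nu\geq0$. Computing the Euler number and $r$ gives
\begin{align*}
24&=d+6i^*+2ii+3iii+9iii^*+10ii^*,\\
14&=d-p+5i^*-i_0^*+iii+7iii^*+8ii^*.
\end{align*}
The function $J$ has at most $(d+2ii+ii^*)/3$ distinct zeros, and $J-1$ has at most $(d+iii+iii^*)/2$. Equality forces the stated bounds on the multiplicities. By Riemann-Hurwitz, the total ramification $e$ outside $J^{-1}\{0,1,\infty\}$ equals $\#J^{-1}\{0,1,\infty\}-d-2$. Substituting gives $e\leq4-c-i_0^*$.

The critical values of $J$ and the positions of the $I_0^*$ fibers determine the surface up to finitely many choices. A surface has only countably many period points. Hence $4-c\leq\dim S\leq e+i_0^*\leq4-c$ at a general point of $S$, and all assertions follow.
\end{proof}

\begin{Cor}\label{split}
If $\rho(X)=16$, then any set of small additive fibers of $\pi$ can be split while keeping the other fibers, the type and the Picard number.
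\end{Cor}

\begin{proof}
Suppose that $c'$ small additive fibers are to be kept. Take a component through $X$ of the locus where they persist. It has dimension at least $4-c'$. By Lemma~\ref{count} the locus where a further one persists has dimension at most $3-c'$. The locus $\rho>16$ is a countable union of hypersurfaces, none of which contains $X$. So a very general point of the component works.
\end{proof}

We now give two ways to reach $\rho=16$.

\begin{Lem}\label{twist}
If $i_0^*>0$, then there is an elliptic $K3$ surface with the same configuration whose Mordell-Weil group is $MW(\pi)[2]$.
\end{Lem}

\begin{proof}
Let the fiber over $t=0$ be of type $I_0^*$, and consider the twist $t(t-\mu)y^2=x^3+Ax+B$. For general $\mu$ it has the same configuration and the same 2-torsion as $\pi$. A section with $y\neq0$ gives a rational curve on $X$ whose normalization is the double cover of the base ramified at $0$ and $\mu$. A $K3$ surface contains only countably many rational curves, so this happens for only countably many $\mu$.
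\end{proof}

In the next proof we differentiate a section, as in Manin's work \cite{Man}. Critical values of $J$ are also used as coordinates in \cite{SB}.

\begin{Prop}\label{basechange}
Suppose that $i_0^*=0$ and $c\leq3$, and that all fibrations over $S$ have infinite Mordell-Weil group. Then one of them satisfies the conclusions of Lemma~\ref{count} and is the pull-back of a rational elliptic surface $E$ by a map $\psi:\Ps^1\ra\Ps^1$ which is ramified over a smooth fiber of $E$.
\end{Prop}

\begin{proof}
Take a very general point of a component of $S$, so that all its divisor classes stay algebraic on that component. Choose a section of infinite order, and replace it by a multiple meeting the identity component of every fiber. It is a smooth rational curve whose class stays algebraic, so it deforms along $S$.

Restrict to a small disc in $S$ on which one critical value $s$ of $J$ varies and the others are constant. Let $t=t_0(s)$ be the corresponding critical point. We obtain a family of Weierstrass models
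\[W:\quad y^2=x^3+A(t,s)x+B(t,s)\]
with a section $P=(x_P,y_P)$ avoiding the singular points of the fibers. Put
\[\xi=\partial_s-\frac{\partial_sJ}{\partial_tJ}\,\partial_t,\qquad\lambda=\frac{\xi\Delta}{12\Delta}.\]
Near any point off the curve $t=t_0(s)$ there are coordinates $(z,s)$ in which $J$ minus a constant, or $1/J$, is a power of $z$. In these coordinates $\xi=\partial_s$. Since $i_0^*=0$, all singular fibers lie over $J\in\{0,1,\infty\}$, so $\Delta$ is a unit times a power of $z$. Hence $\xi$ and $\lambda$ are holomorphic there. Along $t=t_0(s)$ they have at most a simple pole.

From $\xi J=0$ we get $\xi A=4\lambda A$ and $\xi B=6\lambda B$. So the vector field
\[\xi+2\lambda x\,\partial_x+3\lambda y\,\partial_y\]
is tangent to $W$. It does not depend on the local choice of a minimal equation, so it is defined on all of $W$, with at most a simple pole over $t=t_0(s)$. For each $s$, its normal component along $P$ is a section of the normal bundle $\mathcal{O}_{\Ps^1}(-2)$ with at most one simple pole. Such a section is zero. Therefore $\xi x_P=2\lambda x_P$, and the function $u=x_PA/B$ satisfies $\xi u=0$.

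Thus $u$ is locally a function of $J$ alone, and the image of $t\mapsto(J,u)$ is a curve independent of $s$. Let $C\cong\Ps^1$ be its normalization. Then $J=\varphi\circ\psi_s$, where $\psi_s:\Ps^1\ra C$ and $\varphi$ is a fixed function on $C$. The function $\kappa=A^3/B^2$ is a rational function of $J$, and $y_P^2=(B/A)^3(u^3+\kappa u+\kappa)\neq0$. Substituting $x=(B/A)x'$ shows that our surface is the pull-back by $\psi_s$ of the fixed elliptic surface
\[E:\quad(u^3+\kappa u+\kappa)\,y'^2=x'^3+\kappa x'+\kappa\]
over $C$.

Choose $s$ general, so that it is neither a critical value of $\varphi$ nor the value of $\varphi$ at a singular fiber of $E$. Then $\psi_s$ is ramified at $t_0(s)$, over a smooth fiber of $E$. A non-zero holomorphic 2-form on $E$ would pull back to a non-zero form on a $K3$ surface vanishing along a fiber. Hence $p_g(E)=0$, and $E$ is rational.
\end{proof}

\section{A special surface}\label{srigid}
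The only admissible configuration with $c=4$ is $I_6^*\,4III$. We bound the Picard number by reduction modulo a prime, as in \cite{vL}.

\begin{Prop}\label{rigid}
Let $f=t^4+3t^2+3$. The elliptic $K3$ surface
\[y^2=x^3-3(t^2+1)fx+2tf^2\]
has singular fibers $I_6^*\,4III$ and Picard number $16$.
\end{Prop}

\begin{proof}
Since $(t^2+1)^3-t^2f=1$ we have $\Delta=-108f^3$. This gives the fibers, both over $\C$ and over $\F_5$, and the surface has good reduction at 5. Let $V$ be the six-dimensional orthogonal complement of $U\oplus\Phi$ in the second \'etale cohomology of the reduction. Put $P(z)=\det(1-z\Fr/5\mid V)$. It suffices to show that no zero of $P$ is a root of unity.

Let $\chi$ be the quadratic character of $\F_q$. The trace on $V$ of the Frobenius of $\F_q$ is $\sum_{t\in\F_q}\Sigma_q(t)$, where
\[\Sigma_q(t)=\sum_{x\in\F_q}\chi\bigl(x^3-3(t^2+1)fx+2tf^2\bigr).\]
This sum is invariant under $t\mapsto-t$ and under conjugation. Writing $\F_{25}=\F_5(\theta)$ with $\theta^2=2$, we have
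\[\begin{array}{c|rrrrrrrrr}
t&0&1&2&\theta&2\theta&1+\theta&1+2\theta&2+\theta&2+2\theta\\ \hline
\mbox{size of orbit}&1&2&2&2&2&4&4&4&4\\
\Sigma_5(t)&-2&-1&0\\
\Sigma_{25}(t)&6&9&10&-6&-1&6&-6&3&1
\end{array}\]
So $\tr\Fr=-4$ and $\tr\Fr^2=46$.

The automorphism $\tau(t,x,y)=(-t,-x,2y)$ commutes with $\Fr$, and $\tau^2=-1$ on $V$. The traces of $\Fr^n$ on the two eigenspaces of $\tau$ are $\frac12(\tr\Fr^n\mp i\tr\tau\Fr^n)$. By the Lefschetz formula these are conjugate elements of $\Q(i)$. Hence $P=Q\overline{Q}$ with $Q\in\Q(i)[z]$. In particular $\det(\Fr/5)=1$, so $P$ is palindromic, and the two traces give
\[5P(z)=5z^6+4z^5-3z^4+mz^3-3z^2+4z+5.\]
Here $m\in\Z$, because the Newton polygon lies above the Hodge polygon \cite{Maz}.

For $z\in\Z$ the integer $5P(z)$ is a sum of two squares. Applied to $5P(1)=12+m$ and $5P(-1)=-4-m$, this leaves $m\in\{-12,-8,-4\}$. For $m=-4$ we get $5P(-2)=161=7\cdot23$, which is not a sum of two squares.

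Write $5P(z)=z^3g(z+z^{-1})$, where $g(w)=5w^3+4w^2-18w+m-8$. The zeros of $P$ have absolute value one, so the zeros of $g$ are real. This excludes $m=-12$, for which $g=(w-2)(5w^2+14w+10)$. Hence $m=-8$. Now $g$ is irreducible modulo 3, primitive and not monic, so its zeros are not algebraic integers. Therefore no zero of $P$ is a root of unity.
\end{proof}

\section{Possible configurations I}\label{sI}
This section contains the proofs of Theorems~\ref{thminfinite} and~\ref{thmfinite}.

\begin{Prop}\label{exist}
Every admissible configuration occurs on a Jacobian elliptic $K3$ surface with $\rho=16$. For the configurations of Table~\ref{tabpos} the Mordell-Weil group can be taken to be the listed one.
\end{Prop}

\begin{proof}
The classes 2.7 and 2.11 occur by Theorem~\ref{Kl}. By Corollary~\ref{split} it suffices to treat the maximal pairs $(ii,iii)$ in the other classes, and the maximal values of $ii$ in (\ref{aux}).

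\emph{Step 1: the classes with group $\Z/2\Z$.} Take $y^2=x((x+p)^2-q)$, whose discriminant is a constant times $q(p^2-q)^2$. Here $p$ and $q$ are as follows, where $g_n$ is a general polynomial of degree $n$.
\[\begin{array}{c|cc|l}
\mbox{Class}&p&q&\mbox{Configuration}\\ \hline
2.2&tg_1&tg_2^2&III^*\,III\,6I_2\\
2.5&g_1g_2&g_2&I_4^*\,2III\,4I_2\\
2.8&g_1g_2&g_1^2g_2&I_2^*\,I_0^*\,2III\,2I_2\\
2.12&0&g_2g_3^2&3I_0^*\,2III
\end{array}\]
The torsion group injects into the component group of any additive fiber, so it is $\Z/2\Z$.

\emph{Step 2: the other configurations.} Proposition~\ref{rigid} gives $I_6^*\,4III$. For the rest we construct $J$, following Miranda \cite{Mir}.

Let $J$ be a rational function such that the zeros of $J$ and $J-1$ have multiplicity at most 3 and 2. Prescribe $II$ at the simple zeros of $J$, and $II^*$ at the double zeros. Prescribe $III$ or $III^*$ at the simple zeros of $J-1$, and $I_\nu$ or $I_\nu^*$ at the poles of order $\nu$. Finally prescribe $I_0^*$ at some further points. If the Euler numbers add up to 24, these fibers occur on an elliptic $K3$ surface. Indeed, take any elliptic surface with this $J$. Wherever its fiber is not the prescribed one, it is the quadratic twist, and the Euler numbers differ by 6. So there is an even number of such points, and we twist at them.

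By Riemann's existence theorem we may specify $J$ by its monodromy $\sigma_0,\sigma_1$ at $0$ and $1$. The cycle lengths of $\sigma_0\sigma_1$ are the pole orders. A pole of order $\nu_1+\nu_2$ can be replaced by poles of orders $\nu_1$ and $\nu_2$: multiply the monodromy at $\infty$ by a transposition, and add a simple branch point. The genus remains zero.

Put $\alpha=(1\,2\,3)(4\,5\,6)$ and $\beta=(2\,6)(3\,5)(4\,7)$. After subdividing poles, the following functions give the required configurations.
\[\begin{array}{l|c|l}
J&\mbox{Poles}&\mbox{Configurations}\\ \hline
4t^3(1-t^3)&6&I_5^*\,I_1^*\,3II,\quad I_4^*\,I_2^*\,3II,\quad 2I_3^*\,3II\\
4t^2(1-t^2)&4&II^*\,I_2^*\,2II\,2I_1\\
4t(1-t)&2&I_2^*\,2I_0^*\,2II\\
t^3&3&III^*\,I_0^*\,2III\,I_2\,I_1\\
t^3(4-3t)&4&III^*\,I_0^*\,III\,II\,2I_2,\quad I_4^*\,I_0^*\,2III\,II,\quad 2I_2^*\,2III\,II
\end{array}\]
\[\begin{array}{l|l|c|l}
\sigma_0&\sigma_1&\mbox{Poles}&\mbox{Configurations}\\ \hline
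\alpha(7\,8)&\beta&6,2&II^*\,2III\,4I_2\\
\alpha&\beta(1\,8)&6,2&I_4^*\,I_0^*\,2II\,2I_2,\quad 2I_2^*\,2II\,2I_2\\
\alpha(7\,8\,9)&\beta(1\;10)&8,2&I_6^*\,2III\,II\,2I_2\\
\alpha(7\,8\,9)(10\;11)&\beta(8\;10)(9\;11)(1\;12)&8,2,2&II^*\,II\,6I_2\\
\alpha(7\,8\,9)(10\;11\;12)&\beta(8\;12)(9\;11)(1\;13)(10\;14)&10,2,2&I_6^*\,2II\,4I_2
\end{array}\]

No surface with one of these configurations, or with $I_6^*\,4III$, has a non-zero torsion section. This is clear if there is a fiber of type $II$ or $II^*$. For $III^*\,I_0^*\,2III\,I_2\,I_1$ and $I_6^*\,4III$ only 2-torsion is possible. We would then have an equation $y^2=x(x^2+px+q)$ with $p$ a binary quartic. But $p$ vanishes at every additive fiber, and to order at least two at $III^*$. So $p=0$ and $J$ is constant, a contradiction.

\emph{Step 3: the Picard number.} By Lemma~\ref{twist} and Proposition~\ref{rigid} we may assume $i_0^*=0$ and $c\leq3$. Suppose that no fibration over $S$ has $\rho=16$. Let $X$ be the pull-back of $E$ by $\psi$ given by Proposition~\ref{basechange}, and let $m=\deg\psi\geq2$.

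Consider a fiber of $X$ of type $\Theta\in\{II,III,III^*,II^*\}$. The multiplicity of $J$ there is 1, except that it is 2 for $II^*$. A ramified quadratic base change never produces $II^*$. So $\psi$ is unramified there, and the fiber lies over a fiber of $E$ of type $\Theta$. By the bounds on the multiplicities of $J$, a ramification point over this fiber of $E$ would give a fiber of type $IV$ or $I_0^*$ on $X$. There is no such fiber. Hence $m$ divides each of $ii$, $iii$, $iii^*$ and $ii^*$. Three cases remain.

\begin{itemize}
\item $m=3$, and $X$ has fibers $I_\nu^*\,I_{6-\nu}^*\,3II$. The $J$-function of $E$ has degree 2. One of its zeros carries a fiber $II$. The other lies under the triple zero of $J$, so it carries a fiber $IV^*$. Moreover $E$ has a fiber $I_k^*$, so its Euler number exceeds 12.

\item $m=2$, and $X$ has fibers $I_6^*\,2II\,4I_2$ or $I_4^*\,2III\,4I_2$. This is impossible, since after a quadratic base change the fibers $I_\nu^*$ with $\nu>0$ come in pairs.

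\item $m=2$, and $X$ has fibers $2I_2^*\,2II\,2I_2$. Then $E$ has fibers $I_2^*\,II\,2I_1$ or $I_2^*\,II\,I_2$. In the first case $\psi$ is ramified over both $I_1$ fibers and over a smooth fiber, which is too often. In the second case the $J$-function of $E$ has degree 4 and ramification $(3,1),(2,2),(2,2)$ over $0,1,\infty$, hence no other ramification. But a product of two double transpositions in $S_4$ is not a 3-cycle.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmfinite}]
By Theorem~\ref{Kl} the pair $(ii,iii)$ is restricted by $i_2\geq0$ and $i_1\geq0$. If $MW(\pi)$ is non-trivial then $ii=0$. In class 2.3 we cannot have $iii=3$, because the configuration $III^*\,I_0^*\,3III$ forces $J=1$, hence $B=0$ and a 2-torsion section. These conditions leave exactly the listed pairs.

Conversely, take the surface $X$ given by Proposition~\ref{exist}. In every row $D_\Phi$ is killed by 2 and $|\det\Phi|/|MW(\pi)|^2=2^6$. So $T(X)$ has discriminant group $(\Z/2\Z)^6$, and $X$ is a six-line surface by Proposition~\ref{crit}.
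\end{proof}

\begin{proof}[Proof of Theorem~\ref{thminfinite}]
Let $\pi$ be in one of the classes 1.1--1.4. The covering involution $\sigma$ acts trivially on $NS(X)$, so it preserves $\pi$ and every smooth rational curve. If it acted trivially on the base it would be fiberwise inversion, and all sections would be 2-torsion. So $\sigma$ has two fixed points on the base, and they carry the two reducible fibers. The other singular fibers are exchanged in pairs, so $a$ is even. In class 1.4 we cannot have $a=6$, since $J$ would have degree 4 and seven zeros.

Moreover $\pi$ is the pull-back of the quotient fibration, and also of its quadratic twist at the two branch points. By counting Euler numbers, one of these two is a $K3$ surface $Y$ with a configuration from (\ref{aux}), where $ii=a/2$. If $a>0$ then $Y$, and hence $X$, depends on at most three moduli by Lemma~\ref{count}. Six-line surfaces have four moduli, so $a=0$ for very general lines.

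Conversely, take $Y$ with a configuration from (\ref{aux}) and $\rho(Y)=16$, as in Proposition~\ref{exist}. Twisting at the two starred fibers gives a rational elliptic surface $E$ with fibers $I_5\,I_1$, $I_4\,I_2$, $2I_3$ or $IV\,I_2$ at these points. Let $X$ be the quadratic base change of $E$ ramified there. It is a $K3$ surface with the required configuration. Its Mordell-Weil rank is the sum of those of $E$ and $Y$, which is $4,4,4,5$ respectively. Hence $\rho(X)=16$.

The involution of $X$ over $E$ is non-symplectic, so its fixed locus is a smooth curve. This curve lies in the two ramified fibers. It passes through the two fixed points on the zero section, so it contains both identity components. A neighbor of a pointwise fixed component is preserved but not pointwise fixed, and its second fixed point lies on a pointwise fixed component. So $k$ components of a fiber $I_{2k}$ are fixed, and four components of $IV^*$. This gives six rational curves in each case. By Theorem~\ref{Nik} we have $T(X)\cong\Lambda(2)$, and Proposition~\ref{crit} applies.
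\end{proof}

\section{Two results on lattices}\label{slat}
Let $T$ be an even lattice and $l=\dim D_T[2]$. The bilinear form on $T/2T$ is alternating, with radical $(T\cap2T^*)/2T$ of dimension $l$. So every maximal totally isotropic subspace has codimension $k=(\rank T-l)/2$. The preimage in $T$ of such a subspace has the form $F(2)$ for an integral lattice $F$. We identify $F$ and $F(2)$ as groups.

\begin{Lem}\label{half}
We have $(D_F,b_F)\cong(D_T/D_T[2],2b_T)$.
\end{Lem}

\begin{proof}
Multiplication by 2 maps $T^*$ into $F^*$ and $T$ into $F$. Since $F$ contains $T\cap2T^*$, the induced map $D_T\ra D_F$ has kernel $D_T[2]$. It is onto because $|D_F|=4^k|D_T|/2^{\rank T}=|D_T|/2^l$. Finally, the product of $2x$ and $2y$ in $F$ is twice the product of $x$ and $y$ in $T$.
\end{proof}

Let $I$ be unimodular of signature $(2+s,4+s)$. Recall that $\gamma\in I$ is \emph{characteristic} if $\gamma\cdot x\equiv x^2\bmod2$ for all $x$. These vectors form one class modulo $2I$, and they satisfy $\gamma^2\equiv-2\bmod8$.

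\begin{Lem}\label{isotropic}
Suppose $s\geq1$. Let $F,K\subset I$ be orthogonal complements of each other, both of rank at least two. Let $w\in F$ be neither characteristic nor divisible by 2. Then the isotropic vectors $e\in I$ such that
\[e\cdot F=e\cdot K=\Z\quad\mbox{and}\quad e\cdot w\mbox{ is odd}\]
give a dense set of real points on the projective quadric $Q=\{x^2=0\}$.
\end{Lem}

\begin{proof}
For a prime $p$, let $\Omega_p\subset Q(\Q_p)$ be the open set of points whose primitive representative is, modulo $p$, orthogonal neither to $F$ nor to $K$. For $p=2$ we also require that it is not orthogonal to $w$ modulo 2.

We first show that $\Omega_p\neq\emptyset$. We may assume $w$ primitive. Choose a primitive non-characteristic $w'\in K$. For odd $p$ there is an affine subspace of $I/pI$ of codimension at most two on which $x\cdot w$ and $x\cdot w'$ are non-zero constants. On it $x^2$ is a quadratic polynomial whose leading form has rank at least $2s+2$. So it has a zero, which lifts by Hensel's lemma.

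For $p=2$, the equations $x\cdot w=x\cdot w'=1$ define a non-empty affine subspace of codimension at most two in $\gamma^\perp\subset I/2I$. The polar form of $x^2/2$ has rank $2s+4$ on $\gamma^\perp$, so $x^2/2$ is not constant on this subspace. Hence the subspace contains an $x$ with $x^2\equiv0\bmod4$. As $x\not\equiv0,\gamma$, there is a $y$ with $y^2$ even and $x\cdot y$ odd. Then $(x+2\mu y)^2=0$ has a solution $\mu\in\Z_2$.

Let $Z=Q\cap(\Ps(F)\cup\Ps(K))$. It has codimension at least two in $Q$. If a closed subvariety $C\subset Q$ defined over $\Q$ misses $Z$, then it does so modulo almost all $p$, and $C(\Q_p)\subset\Omega_p$ for these $p$.

Let $\Omega_\infty\subset Q(\R)$ be open and non-empty. The quadric $Q$ has rational points, so it satisfies weak approximation. Choose a rational point $e_0\in\Omega_\infty\setminus Z$. It lies in $\Omega_p$ for all $p$ outside a finite set $\Sigma$. Projection from $e_0$ maps $Q$ birationally to a projective space, in which the image $Z'$ of $Z$ is closed of codimension at least two. Choose a rational point $e_1$ which lies in $\Omega_p$ for all $p\in\Sigma$, is not orthogonal to $e_0$, and does not map to $Z'$.

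A general rational line through the image of $e_1$ misses $Z'$. It corresponds to a smooth conic $C\subset Q\setminus Z$ through $e_0$ and $e_1$. Now $C(\Q_v)$ meets $\Omega_v$ at every place $v$, and is contained in $\Omega_v$ for almost all $v$. Weak approximation on $C\cong\Ps^1$ gives a rational point in all $\Omega_v$. Its primitive representative has the required properties.
\end{proof}

\section{Possible configurations II}\label{sII}
In this section we prove Theorem~\ref{thmall}. Let $\pi:X\ra\Ps^1$ be a Jacobian elliptic $K3$ surface of type $L$, and let $17\leq\rho\leq20$. Put
\[T=T_\pi,\qquad n=22-\rho,\qquad s=\rho-2-r,\qquad k=(20-r-l)/2.\]
Then $\rank T=n+s$. Let $F$ be as in Section~\ref{slat}. Condition (i) says that $k\leq s$. By Lemma~\ref{half}, condition (ii) says that $F$ embeds primitively in a unimodular lattice of signature $(2+s,4+s)$, with complement $K$.

\begin{Prop}\label{dense}
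Suppose that (i) and (ii) hold and that $s\geq1$. Let $V\subset T\otimes\R$ be a subspace of signature $(2,n-2)$. Then there are primitive sublattices $M(2)\subset T$, with real span arbitrarily close to $V$, such that $M$ embeds primitively in $\Lambda$ with no vector of square $-1$ in the complement.
\end{Prop}

\begin{proof}
Let $R=2T/2F\subset F/2F$. This subspace has dimension $k$. Its elements are represented by vectors of $F$ whose square is divisible by 4.

For $j=0,\dots,s$ we construct a unimodular lattice $I_j$ containing orthogonal complements $F_j$ and $K_j$ of signatures $(2,n-2+s-j)$ and $(s-j,6-n)$, such that
\begin{itemize}
\item $F_j$ is a primitive sublattice of $F$, and $F_j\otimes\R$ contains a subspace $V_j$ close to $V$;
\item $R_j=R\cap(F_j/2F_j)$ has dimension at most $\max(k-j,0)$.
\end{itemize}
For $j=0$ this is condition (ii).

Let $j<s$. Since $n\leq5$, both $F_j$ and $K_j$ have rank at least two. Choose $u\in F_j\otimes\R$ orthogonal to $V_j$ with $u^2=-1$, and $v\in K_j\otimes\R$ with $v^2=1$. If $j=s-1$ then $K_j$ is hyperbolic, so the hyperplanes orthogonal to its vectors of square $-1$ are locally finite in the positive cone. In that case we choose $v$ outside them.

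If $R_j\neq0$, let $w\in F_j$ represent a non-zero element of $R_j$. It is not characteristic in $I_j$, since $4\mid w^2$. If $R_j=0$, take any $w$ allowed in Lemma~\ref{isotropic}. Let $e$ be as in that lemma, with direction close to $u+v$, and put
\[I_{j+1}=e^\perp/\Z e,\qquad F_{j+1}=F_j\cap e^\perp,\qquad K_{j+1}=K_j\cap e^\perp.\]
As $I_j/F_j\cong K_j^*$, the condition $e\cdot K_j=\Z$ means that $F_j+\Z e$ is primitive in $I_j$. Hence $F_{j+1}$ embeds primitively in the unimodular lattice $I_{j+1}$, and by symmetry so does $K_{j+1}$. They are orthogonal and have complementary ranks. Their signatures and the existence of $V_{j+1}$ follow from the choice of $u$ and $v$. Since $e\cdot w$ is odd, $R_{j+1}$ is smaller than $R_j$ unless $R_j=0$.

Take $M=F_s$. Then $I_s\cong\Lambda$, and $K_s$ has no vector of square $-1$ by the last choice of $v$. Finally, let $x\in T\cap(M\otimes\Q)$. Then $2x\in M$, and its class modulo $2F$ lies in $R_s$. But $R_s=0$ because $k\leq s$. So $x\in M$, and $M(2)$ is primitive in $T$.
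\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmall}]
Suppose that $X$ is a six-line surface with Picard number $\rho$. Write $T(X)=M(2)$ as in Proposition~\ref{crit}. The image of $T(X)$ in $T/2T$ is totally isotropic of codimension $s$. This gives $k\leq s$, and we can choose $F$ containing $M$ as a primitive sublattice.

Write $F=M\oplus\Z f_1\oplus\dots\oplus\Z f_s$ as a group. Since $M$ is primitive in $\Lambda$, each linear form $x\mapsto x\cdot f_i$ extends from $M$ to $\Lambda$. This gives an integral form on $\Lambda\oplus\bigoplus\Z f_i$ extending those of $\Lambda$ and $F$. Adjoin vectors $g_1,\dots,g_s$ with
\[g_i\cdot f_j=\delta_{i,j},\qquad g_i\cdot g_j=0,\qquad g_i\cdot\Lambda=0.\]
The result is unimodular of signature $(2+s,4+s)$ and contains $F$ primitively. This proves (ii). If $s=0$ and $X$ is nodal, we can take $K=M^\perp$ without vectors of square $-1$.

Conversely, let $\pi$ be any fibration of type $L$, and assume (i) and (ii). If $s=0$ then $k=0$, so $T=F(2)$, and $F$ lies in $\Lambda$ with complement $K$. We conclude by applying Proposition~\ref{crit} to a very general point of $\B$.

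If $s\geq1$, apply Proposition~\ref{dense} to a subspace $V$ containing the period plane of $X$. Then the period domain of $M$ meets $\B$. At a very general point of the intersection the transcendental lattice is $M(2)$. By Proposition~\ref{crit} this gives a nodal six-line surface with Picard number $\rho$, and by Lemma~\ref{local} it has a fibration of type $L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corall}]
Take $\rho=20$, which is forced if $r=18$. Then $F$ has signature $(2,s)$, so $K=F(-1)\oplus\langle-1\rangle^2$ satisfies (ii). Since $L$ is even we have $r\equiv l\bmod2$. Hence (i) fails only for $r=18$ and $l=0$. It remains to note that $\det L=\det(\Phi)/|G|^2$.
\end{proof}

The same construction can keep a few small additive fibers.

\begin{Prop}\label{few}
Suppose that (i) and (ii) hold and that $\pi$ has at most $20-\rho$ small additive fibers. Then the configuration of singular fibers of $\pi$ occurs on a six-line surface with Picard number at least $\rho$.
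\end{Prop}

\begin{proof}
If $s=0$ then $X$ itself is such a surface. Suppose $s\geq1$. By Lemma~\ref{local}, the locus $S\subset\B$ where the configuration persists has codimension at most $n-2$. Let the plane $\Pi$ be a smooth point of $S$. The tangent space to $\B$ at $\Pi$ is $\Pi^\perp\otimes\C$. Real subspaces are Zariski dense in the complex Grassmannian, so some real subspace $V_0\subset\Pi^\perp$ of dimension $n-2$ has complexification transversal to $S$.

The period domain of $V=\Pi\oplus V_0$ then meets $S$ transversally. Hence the period domain of a nearby $M$, as in Proposition~\ref{dense}, meets $S$ as well. At an intersection point the transcendental lattice is a primitive sublattice of $M(2)$, and Proposition~\ref{crit} applies.
\end{proof}

In particular, every configuration on a Jacobian elliptic $K3$ surface with $r\leq17$ and no small additive fibers occurs on a six-line surface.

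\end{document}
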